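\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sr}{\mathcal{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\tl}{\widetilde{\lambda}}
\newcommand{\tk}{\widetilde{\kappa}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{nota}{Notations}
\numberwithin{equation}{section}

\title{Spectral coordinates for the singular AKNS operator on $[0,1]$:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

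\begin{abstract}
Serier proved that, for every $a\in\N$, the eigenvalues $\lambda^a$ and the
normalization constants $\kappa^a$ of the singular AKNS operator $H_a$ are
local real-analytic coordinates on $L^2_\R(0,1)\times L^2_\R(0,1)$, and that
they determine potentials of class $H^1$. We give a short self-contained
proof which needs no transformation operator, no basis theorem and no
estimate for smooth potentials. One application of Liouville's theorem shows
that both the spectral map and its differential are one-to-one, for all
square-integrable potentials. We also recover the inverse of the differential
and the description of isospectral sets.
\end{abstract}

%=====================================================================
\section{Introduction}

Separation of variables reduces a radial Schr\"odinger operator on the unit
ball to the operators $-d^2/dx^2+a(a+1)/x^2+q$ on $[0,1]$, one for each
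$a\in\N=\{0,1,2,\dots\}$. For $a=0$, uniqueness in the inverse spectral problem
goes back to Borg \cite{Bo} and Levinson \cite{Le}. That eigenvalues and
norming constants are real-analytic coordinates for $q\in L^2_\R(0,1)$ was shown
by P\"oschel and Trubowitz \cite{PT} for $a=0$, by Guillot and Ralston
\cite{GR} for $a=1$, and by Serier \cite{SeSL} for all $a$.

The radial Dirac operator, put in normal form by a gauge transformation,
leads in the same way to the singular AKNS system
\begin{equation}\label{eq}
H_a(V)Y:=JY'+Q_VY=\lambda Y,\qquad
J=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\quad
Q_V=\begin{bmatrix}0&-a/x\\-a/x&0\end{bmatrix}+V,
\end{equation}
with boundary conditions
\begin{equation}\label{bc}
Y_2(0)=0,\qquad Y(1)\cdot u=0,\qquad u=(\sin\beta,\cos\beta),\quad\beta\in\R,
\end{equation}
and potential
\begin{equation}\label{akns}
V=\begin{bmatrix}-q&p\\p&q\end{bmatrix},\qquad
(p,q)\in\HH:=L^2_\R(0,1)\times L^2_\R(0,1).
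\end{equation}
Gr\'ebert and Guillot \cite{GG} treated the regular case $a=0$. For every
$a\in\N$, Serier \cite{Se} proved that the spectral map
$\lambda^a\times\kappa^a$, recalled in Definition~\ref{def}, is a local
real-analytic diffeomorphism from $\HH$ to $\ell^2(\Z)\times\ell^2(\Z)$, and
that it is one-to-one on $H^1_\R(0,1)\times H^1_\R(0,1)$.

The proof in \cite{Se} estimates solutions first for $H^1$ and then for $L^2$
potentials, and derives asymptotics for the gradients of the data.
Transformation operators turn these gradients into nearly trigonometric
functions. The resulting family is completed by $2a$ monomials, shown to be
free by an $\ell^1$ estimate, and compared with an orthonormal basis.
Injectivity comes from a separate residue computation. The same transformation
operators are used in recent work on two-spectra problems \cite{GGHN}.

Other methods have been applied since. Albeverio, Hryniv and Mykytyuk
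\cite{AHM} characterized the spectral data and reconstructed the potential,
reducing to the regular problem by double commutation; for analyticity in the
regular problem see Hryniv \cite{Hr}. Uniqueness without smoothness also
follows from singular Weyl--Titchmarsh theory \cite{BEKT} and from the theory
of de Branges spaces \cite{EKT}.

Our aim is a direct proof of Serier's theorem. We show that, for all $a\in\N$
and $\beta\in\R$, \emph{the map $\lambda^a\times\kappa^a$ is a real-analytic
diffeomorphism from $\HH$ onto an open subset of
$\ell^2(\Z)\times\ell^2(\Z)$} (Theorems \ref{analytic}, \ref{main} and
\ref{borg}). There are three steps.
\begin{enumerate}
\item The regular solution at $x=1$, multiplied by $\lambda^a$, is a
trigonometric function plus a Paley--Wiener function. This is the only
asymptotic result we need. With the implicit function theorem, it gives
analyticity.
\item The orthogonality relations between gradients give a right inverse of
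the differential.
\item A difference $\sr(W)-\sr(V)$ of regular solutions and a derivative
$d_V\sr(v)$ are instances of one integral. By Liouville's theorem, this
integral vanishes at $x=1$ on the whole spectrum only in the trivial case
(Lemma~\ref{key}). Hence the map and its differential are both one-to-one.
\end{enumerate}

Several ingredients are borrowed. The Picard construction, the counting lemma,
the orthogonality relations and the formula for the inverse follow
\cite{PT,GG,Se}; we prove them again in the form we need. Inequalities of Hardy
type were used to control a Bessel singularity by Carlson \cite{Ca}, and
Fourier representations as in step 1 are standard for $a=0$ \cite{AHM0}. The
matrix in step 3 is a variant of the one in the method of spectral mappings
\cite{FY}, which descends from \cite{Le}. It is also close in spirit to the
expansions in products of solutions of two Dirac systems of Gerdjikov and
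Khristov \cite{GK}. The simplification lies in treating the linear and the
nonlinear problem by one lemma that needs only upper bounds on solutions, so
that asymptotics of eigenfunctions and gradients never enter. Apart from
textbook analysis, no result of these works is assumed.

\begin{nota}
We identify $(p,q)$ with the matrix \eqref{akns}, and write $\HH_\C$ for the
complexification of $\HH$. For $V\in\HH_\C$,
\begin{equation}\label{anti}
VJ=-JV,\qquad Q_VJ=-JQ_V.
\end{equation}
Vectors are columns, and $e_1=(1,0)$. For $y,z\in\C^2$ we put
\[
y\cdot z=y_1z_1+y_2z_2,\qquad y\wedge z=\det(y,z)=Jy\cdot z,\qquad
y^\perp=-Jy=(y_2,-y_1).
\]
Thus $Ju^\perp=u$ and $y\wedge u^\perp=-y\cdot u$. The Euclidean norm and the
associated matrix norm are written $|\cdot|$, and the $L^2$ norm $\|\cdot\|$.
Constants $C$ depend only on $a$, $\beta$ and an upper bound for the $L^2$ norms
of the potentials involved.
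\end{nota}

%=====================================================================
\section{The direct spectral problem}

\subsection{Properties of solutions}

In this subsection $V$, $W$ and $v$ are arbitrary symmetric matrices with
entries in $L^2_\C(0,1)$. Equation \eqref{eq} reads $Y'=J(Q_V-\lambda)Y$. If
$Y$ and $\widetilde Y$ solve it with parameters $\lambda$ and $\mu$, then
\begin{equation}\label{wr}
(Y\wedge\widetilde Y)'=(\lambda-\mu)\,Y\cdot\widetilde Y.
\end{equation}
For $x,t\in(0,1]$, let $T_V(x,t)=T_V(x,t,\lambda)$ be the matrix solution equal
to $I$ at $x=t$. It is entire in $\lambda$. Its determinant is $1$, so
$|T_V(t,x)|=|T_V(x,t)|$. All our bounds are expressed with the weight
\[
w(x)=w(x,\lambda)=\min\bigl(x,|\lambda|^{-1}\bigr)^a\,e^{|\im\lambda|x}.
\]

\begin{lem}\label{basic}
There is a unique solution $\sr(x,\lambda,V)$ of \eqref{eq} such that
$x^{-a}\sr\to e_1/(2a-1)!!$ as $x\to0$. For fixed $x$ it is analytic in
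$(\lambda,V)$, and it is real when $\lambda$ and $V$ are real. For
$0<t\le x\le1$,
\begin{equation}\label{bounds}
|\sr(x,\lambda,V)|\le Cw(x),\qquad
|T_V(x,t)|=|T_V(t,x)|\le C\,\frac{w(x)}{w(t)}.
\end{equation}
\end{lem}

\begin{proof}
For $V=0$, the solution $R$ and the bounds are given in the Appendix. The bound
for $T_V$ follows from Gronwall's lemma applied to
\[
T_V(x,t)=T_0(x,t)+\int_t^xT_0(x,s)JV(s)T_V(s,t)\,ds.
\]
Put $R_0=R$ and $R_{k+1}(x)=\int_0^xT_0(x,t)JV(t)R_k(t)\,dt$. By induction,
\[
|R_k(x)|\le \frac{C^{k+1}}{k!}\,w(x)\Bigl(\int_0^x|V|\Bigr)^k.
\]
Hence $\sr=\sum_kR_k$ is a solution, it satisfies \eqref{bounds}, and
$\sr-R=o(x^a)$ at $0$. Uniqueness holds because a solution $Y=o(x^a)$ satisfies
$Y(x)=T_V(x,t)Y(t)\to0$ as $t\to0$. It implies reality, and also
$\sr(x,\lambda,V)=\sr(x,0,V-\lambda I)$. Since $\sum_kR_k$ is a power series in
$V$ converging uniformly on bounded sets, analyticity follows.
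\end{proof}

In particular, every solution is $O(x^{-a})$ at $0$. If
$Y'=J(Q_W-\lambda)Y+h$, with $Y=o(x^a)$ and $x^{-a}h\in L^1$, then variation of
constants from a point tending to $0$ gives
\begin{equation}\label{voc}
Y(x)=\int_0^xT_W(x,t)h(t)\,dt.
\end{equation}
The integral mentioned in the introduction is
\begin{equation}\label{Z}
Z_{V,W}[v](x,\lambda)=\int_0^xT_W(x,t,\lambda)\,Jv(t)\,\sr(t,\lambda,V)\,dt.
\end{equation}
By \eqref{bounds}, it is entire in $\lambda$ and bounded by $C\|v\|w(x)$.

\begin{prop}
We have
\begin{equation}\label{duh}
\sr(\cdot,\lambda,W)-\sr(\cdot,\lambda,V)=Z_{V,W}[W-V],\qquad
d_V\sr(v)=Z_{V,V}[v],\qquad \partial_\lambda\sr=Z_{V,V}[-I].
\end{equation}
Moreover, for every solution $Y$ of \eqref{eq},
\begin{equation}\label{pair}
Z_{V,V}[v](1,\lambda)\wedge Y(1)=-\int_0^1(v\sr)\cdot Y\,dt.
\end{equation}
\end{prop}

\begin{proof}
The first identity is \eqref{voc}. It yields
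$\sr(V+sv)-\sr(V)=sZ_{V+sv,V}[v]$. This is $O(sw)$, so
$Z_{V+sv,V}[v]\to Z_{V,V}[v]$ as $s\to0$, which is the second identity. The
third is the case $v=-I$. Finally, $\det T_V=1$ gives
$T_V(1,t)Jy\wedge Y(1)=Jy\wedge Y(t)=-y\cdot Y(t)$, whence \eqref{pair}.
\end{proof}

\subsection{Spectra}

From here on, potentials have the form \eqref{akns}. Set
$D(\lambda,V)=\sr(1,\lambda,V)\cdot u$.

\begin{prop}\label{simple}
For $V\in\HH$, the eigenvalues of \eqref{eq}--\eqref{bc} are the zeros of
$D(\cdot,V)$. These zeros are real and simple.
\end{prop}

\begin{proof}
The solution $\sr$ satisfies the condition at $0$. If a solution $Y$ is not a
multiple of $\sr$, then $\sr\wedge Y$ is a nonzero constant. So $Y_2(0)\ne0$ if
$a=0$, while $|Y|\ge cx^{-a}$ and $Y\notin L^2$ if $a\ge1$. This proves the
first claim.

At a zero of $D$ we have $\sr(1)=\kappa u^\perp$ with $\kappa\ne0$. Then
$\sr\wedge\overline{\sr}$ vanishes at both ends, so $\lambda$ is real by
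\eqref{wr}. Formula \eqref{pair} with $v=-I$ and $Y=\sr$ gives
$-\kappa\,\partial_\lambda D=\|\sr\|^2\neq0$.
\end{proof}

\subsection{An $L^2$-estimate}

Let
\[
E(\lambda)=e^{-\lambda J}J^ae_1
=\bigl(\cos(\lambda-\tfrac{a\pi}2),\,-\sin(\lambda-\tfrac{a\pi}2)\bigr),
\qquad \widehat k(\lambda)=\int_{-1}^1e^{i\lambda t}k(t)\,dt.
\]
We use two classical facts. By the Paley--Wiener theorem
\cite[Theorem~19.3]{Ru}, an entire function $g=O(e^{|\im\lambda|})$ which is
square integrable on $\R$ equals $\widehat k$ for some $k\in L^2(-1,1)$, and
$2\pi\|k\|^2=\int_\R|g|^2$. Hilbert's inequality \cite[Chapter~IX]{HLP}, after
the substitution $t\mapsto1/t$, reads
\begin{equation}\label{hilbert}
\int_0^\infty\Bigl(\int_0^\infty\frac{|f(t)|}{1+st}\,dt\Bigr)^2ds
\le\pi^2\int_0^\infty|f(t)|^2\,dt.
\end{equation}

\begin{thm}\label{pw}
For $V\in\HH_\C$ there is $k_V\in L^2((-1,1),\C^2)$, with $\|k_V\|\le C$, such
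that
\[
\lambda^a\sr(1,\lambda,V)=E(\lambda)+\widehat{k_V}(\lambda),\qquad\lambda\in\C.
\]
\end{thm}

\begin{proof}
The function $g=\lambda^a\sr(1,\lambda,V)-E(\lambda)$ is entire, and
$|g|\le Ce^{|\im\lambda|}$ by \eqref{bounds}. So it suffices to bound its $L^2$
norm on the set of real $\lambda$ with $|\lambda|\ge1$. For such $\lambda$,
formula \eqref{free} of the Appendix gives
$\lambda^aR(1,\lambda)=E(\lambda)+O(1/|\lambda|)$. Applying \eqref{voc} to
$\sr-R-R_1$, we get
\[
\sr(1)-R(1)=R_1(1)+\int_0^1T_V(1,x)JV(x)R_1(x)\,dx.
\]
With $b(x,\lambda)=|R_1(x)|/w(x)$, it follows that
\begin{equation}\label{gb}
|g(\lambda)|\le\frac C{|\lambda|}+b(1,\lambda)+C\int_0^1|V(x)|\,b(x,\lambda)\,dx.
\end{equation}
We claim that
\begin{equation}\label{born}
b(x,\lambda)\le\Bigl|\int_0^xe^{2\lambda tJ}V(t)\,dt\Bigr|
+C\int_0^1\frac{|V(t)|}{1+|\lambda|t}\,dt.
\end{equation}
If $|\lambda|x\le1$, this follows from $b\le C\int_0^x|V|$. If $|\lambda|x\ge1$,
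then $w(x)=|\lambda|^{-a}$, and for $0<t\le x$
\[
\lambda^aT_0(x,t)JV(t)R(t)
=e^{-\lambda(x-t)J}JV(t)E(\lambda t)+O\Bigl(\frac{|V(t)|}{1+|\lambda|t}\Bigr).
\]
Indeed, for $|\lambda|t\ge1$ this comes from \eqref{free} and \eqref{Pi}, and
for $|\lambda|t\le1$ both products are $O(|V(t)|)$ by \eqref{bounds}. By
\eqref{anti}, the main term equals $Je^{-\lambda xJ}e^{2\lambda tJ}V(t)J^ae_1$.
Since $Je^{-\lambda xJ}$ is orthogonal, integration in $t$ gives \eqref{born}.

By Plancherel's theorem and \eqref{hilbert}, both terms on the right of
\eqref{born} have $L^2(d\lambda)$ norm at most $C$, for every $x$. Minkowski's
integral inequality applied to \eqref{gb} ends the proof.
\end{proof}

\subsection{Localization of the spectrum}

Put $\gamma=\beta+a\pi/2$ and $\mu_n=(n+\sgn(n)\frac a2)\pi+\beta$. Let
$\Gamma_N$ be the circle $|\lambda-\gamma|=(N+\frac12)\pi$.

\begin{lem}[Counting lemma]\label{count}
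Let $V\in\HH$. The eigenvalues form an increasing sequence
$(\lambda_n)_{n\in\Z}$ such that, for large $|n|$, $\lambda_n$ is the only
eigenvalue in the disc $|\lambda-\mu_n|<\pi/2$. Moreover, there is $c>0$ such
that, for large $N$,
\begin{equation}\label{lower}
|D(\lambda,V)|\ge c\,w(1,\lambda),\qquad\lambda\in\Gamma_N.
\end{equation}
\end{lem}

\begin{proof}
We have $\widehat k(\lambda)=o(e^{|\im\lambda|})$ as $|\lambda|\to\infty$, by
integration by parts if $k$ is smooth and by density in general. So
Theorem~\ref{pw} gives
\[
\lambda^aD(\lambda,V)=\sin(\gamma-\lambda)+o(e^{|\im\lambda|}).
\]
On the circles $\Gamma_N$ and $|\lambda-\gamma-m\pi|=\pi/2$, $m\in\Z$, we have
$4|\sin(\gamma-\lambda)|>e^{|\im\lambda|}$ \cite[Lemma~2.1]{PT}. This proves
\eqref{lower}. By Rouch\'e's theorem, there is $N_0>a$ such that $D$ has
$2N+1-a$ zeros inside $\Gamma_N$ for all $N\ge N_0$, and exactly one zero in
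the disc $|\lambda-\gamma-m\pi|<\pi/2$ for all $|m|>N_0$. Hence these discs
contain all the zeros not enclosed by $\Gamma_{N_0}$.

Label the zeros inside $\Gamma_{N_0}$ increasingly by $a-N_0,\dots,N_0$. Give the
zero in the $m$th disc the label $n=m$ if $m>N_0$, and $n=m+a$ if $m<-N_0$. In
both cases $\gamma+m\pi=\mu_n$.
\end{proof}

%=====================================================================
\section{Spectral data}

\subsection{The spectral map}

Let $c_n=[(|n|+\frac a2)\pi]^a$, with $c_n=1$ when $a=0$. The data below are
those of \cite{Se}, with the same numbering and normalization.

\begin{defn}\label{def}
For $V\in\HH$, the normalization constants $\kappa_n(V)\ne0$ are defined by
\begin{equation}\label{data}
\sr(1,\lambda_n(V),V)=\kappa_n(V)\,u^\perp.
\end{equation}
Write $\lambda_n=\mu_n+\tl_n$ and $\kappa_n=(-1)^nc_n^{-1}(1+\tk_n)$. The
spectral map is
\[
\Lambda(V)=[\lambda^a\times\kappa^a](V)
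=\bigl((\tl_n(V))_{n\in\Z},\,(\tk_n(V))_{n\in\Z}\bigr).
\]
\end{defn}

In terms of the analytic functions
$f_n(\xi,V)=(-1)^nc_n\sr(1,\mu_n+\xi,V)$, relation \eqref{data} becomes
\begin{equation}\label{implicit}
f_n(\tl_n,V)=(1+\tk_n)\,u^\perp.
\end{equation}

\begin{lem}\label{sample}
For $r>0$, let
$\varepsilon_n=\sup_{|\xi|\le r}|f_n(\xi,V)-e^{-\xi J}u^\perp|$. Then
$(\varepsilon_n)$ is bounded in $\ell^2(\Z)$ as $V$ ranges over a bounded subset
of $\HH_\C$.
\end{lem}

\begin{proof}
Each $\varepsilon_n$ is bounded by \eqref{bounds}, so we may take $|n|$ large,
depending on $r$. Then, uniformly for $|\xi|\le r$,
\[
E(\mu_n+\xi)=(-1)^n(\sgn n)^ae^{-\xi J}u^\perp,\qquad
c_n(\mu_n+\xi)^{-a}=(\sgn n)^a+O(1/|n|).
\]
By Theorem~\ref{pw}, it remains to bound in $\ell^2$ the sequence
\[
\sup_{|\xi|\le r}|\widehat{k_V}(\mu_n+\xi)|
\le\sum_{m\ge0}\frac{r^m}{m!}\,\bigl|\widehat{t^mk_V}(\mu_n)\bigr|.
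\]
The $\mu_n$ with $n\ne0$ are distinct points of $\gamma+\pi\Z$. So Bessel's
inequality bounds the $\ell^2$ norm of the right-hand side by
$\sqrt2\,e^r\|k_V\|$.
\end{proof}

\begin{thm}\label{analytic}
$\Lambda$ is a real-analytic map from $\HH$ to $\ell^2(\Z)\times\ell^2(\Z)$.
\end{thm}

\begin{proof}
Fix $V\in\HH$ and take $r=2$ in Lemma~\ref{sample}. For large $|n|$ we have
$|\tl_n|<\pi/2$. Since $e^{-\xi J}u^\perp=\cos\xi\,u^\perp-\sin\xi\,u$,
relation \eqref{implicit} gives $|\sin\tl_n|\le\varepsilon_n$ and
$|1+\tk_n-\cos\tl_n|\le\varepsilon_n$. Hence $\Lambda(V)\in\ell^2\times\ell^2$.

Now consider
\[
\mathcal F(W,\xi,\eta)=\bigl(f_n(\xi_n,W)-(1+\eta_n)u^\perp\bigr)_{n\in\Z}.
\]
By Lemma~\ref{sample}, $\mathcal F$ sends bounded subsets of
$\HH_\C\times\ell^2_\C\times\ell^2_\C$ to bounded subsets of $\ell^2(\Z,\C^2)$.
A locally bounded map into $\ell^2$ with analytic coordinates is analytic
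\cite[Appendix~A]{PT}, so $\mathcal F$ is analytic. It is real at real points
and vanishes at $(V,\Lambda(V))$.

At that point, its differential in $(\xi,\eta)$ is block diagonal, and the $n$th
block has columns $\partial_\xi f_n(\tl_n,V)$ and $-u^\perp$. Every block is
invertible, because $\lambda_n$ is a simple zero of $D$. By Lemma~\ref{sample}
and Cauchy's estimate, the blocks tend to the invertible matrix $(-u,-u^\perp)$
as $|n|\to\infty$. So this differential is an isomorphism. The analytic
implicit function theorem \cite[Appendix~B]{PT} provides a real-analytic
solution $(\xi(W),\eta(W))$ of $\mathcal F=0$ for $W\in\HH$ near $V$, equal to
$\Lambda(V)$ at $W=V$.

The numbers $\mu_n+\xi_n(W)$ are eigenvalues for $W$. They increase strictly
with $n$ when $W$ is near $V$, since $\inf_n(\lambda_{n+1}(V)-\lambda_n(V))>0$.
By Lemma~\ref{count} they equal $\lambda_n(W)$ for large $|n|$, and hence for
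all $n$. Thus $(\xi(W),\eta(W))=\Lambda(W)$.
\end{proof}

\subsection{Derivatives}

Fix $V\in\HH$. Let $G_n$ be $\sr(\cdot,\lambda_n,V)$ divided by its $L^2$ norm.
Let $K_n$ be the real solution of \eqref{eq} at $\lambda=\lambda_n$ such that
\[
G_n\wedge K_n=1,\qquad\int_0^1G_n\cdot K_n\,dx=0.
\]
The integral makes sense because $G_n=O(x^a)$ and $K_n=O(x^{-a})$, and the
second condition is met by adding a multiple of $G_n$. For $y,z\in\R^2$ put
\[
y*z=(y_1z_2+y_2z_1,\;y_2z_2-y_1z_1),
\]
so that $\int_0^1(vy)\cdot z\,dx=\langle v,y*z\rangle$ for $v\in\HH$.

\begin{prop}\label{grad}
The $L^2$-gradients of the data are
\[
\nabla\lambda_n=\varphi_n:=G_n*G_n,\qquad
\frac{\nabla\kappa_n}{\kappa_n}=\frac{\nabla\tk_n}{1+\tk_n}=\psi_n:=-G_n*K_n.
\]
\end{prop}

\begin{proof}
Denote by a dot the derivative in a direction $v\in\HH$. Differentiating
\eqref{data} with the help of \eqref{duh}, we find
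\begin{equation}\label{lin}
Z_{V,V}[v-\dot\lambda_nI](1,\lambda_n)=\dot\kappa_nu^\perp
=\frac{\dot\kappa_n}{\kappa_n}\,\sr(1,\lambda_n,V).
\end{equation}
By \eqref{pair}, every solution $Y$ at $\lambda=\lambda_n$ then satisfies
\[
\frac{\dot\kappa_n}{\kappa_n}\,G_n\wedge Y
=\int_0^1(\dot\lambda_nG_n-vG_n)\cdot Y\,dx.
\]
Take $Y=G_n$, then $Y=K_n$.
\end{proof}

\subsection{Orthogonality relations}

\begin{prop}\label{ortho}
For all $n,m\in\Z$,
\[
\langle\varphi_n,\varphi_m^\perp\rangle=\langle\psi_n,\psi_m^\perp\rangle=0,\qquad
\langle\psi_n,\varphi_m^\perp\rangle=-\langle\varphi_m,\psi_n^\perp\rangle
=\delta_{n,m}.
\]
\end{prop}

\begin{proof}
Note that $y\cdot z^\perp=y\wedge z$. If $\R^2$ is identified with $\C$, then
$y*z=-iyz$ and $\bar yz=y\cdot z+i\,y\wedge z$. Hence, for
$F_n\in\{G_n,K_n\}$ and $\widetilde F_m\in\{G_m,K_m\}$,
\[
(G_n*F_n)\wedge(G_m*\widetilde F_m)
=(G_n\cdot G_m)(F_n\wedge\widetilde F_m)+(G_n\wedge G_m)(F_n\cdot\widetilde F_m).
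\]
For $n=m$, this integrates to the constant $F_n\wedge\widetilde F_n$, as
required. For $n\ne m$, by \eqref{wr}, it is the derivative of
\[
\frac{(G_n\wedge G_m)(F_n\wedge\widetilde F_m)}{\lambda_n-\lambda_m}.
\]
This function vanishes at $1$, where $G_n$ and $G_m$ are collinear. It tends to
$0$ at $0$, because $F_n\wedge\widetilde F_m=O(x^{-2a})$ and
$G_n\wedge G_m=(\lambda_n-\lambda_m)\int_0^xG_n\cdot G_m=O(x^{2a+1})$.
\end{proof}

%=====================================================================
\section{The inverse spectral problem}

Set $X_{a,n}=-\psi_n^\perp$ and $Y_{a,n}=\varphi_n^\perp/(1+\tk_n)$. We can now
state the main theorem.

\begin{thm}\label{main}
For every $V\in\HH$, the differential $d_V\Lambda$ is an isomorphism from $\HH$
onto $\ell^2(\Z)\times\ell^2(\Z)$, and
\begin{equation}\label{inverse}
(d_V\Lambda)^{-1}(\xi,\eta)=\sum_{n\in\Z}\xi_nX_{a,n}+\sum_{n\in\Z}\eta_nY_{a,n}.
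\end{equation}
In particular, $\Lambda$ is a local real-analytic diffeomorphism at every point
of $\HH$.
\end{thm}

The proof rests on the following lemma, in which $v$ and $W$ are unrelated.

\begin{lem}\label{key}
Let $V,W,v\in\HH$. If $Z_{V,W}[v](1,\lambda_n(V))=0$ for all $n\in\Z$, then
$v=0$.
\end{lem}

\begin{proof}
Write $\sr$, $D$, $\lambda_n$, $\kappa_n$ for the objects attached to $V$, and
$Z=Z_{V,W}[v]$. The counterparts of $\sr$ and $Z$ issued from $x=1$ are
\[
\rho(x,\lambda)=T_V(x,1)u^\perp,\qquad
\zeta(x,\lambda)=\int_1^xT_W(x,t)\,Jv(t)\,\rho(t,\lambda)\,dt.
\]
These four functions are entire in $\lambda$, and \eqref{bounds} gives
\begin{equation}\label{four}
|\sr|+|Z|\le Cw(x),\qquad |\rho|+|\zeta|\le C\,\frac{w(1)}{w(x)}.
\end{equation}
The $2\times2$ matrices $U=(\sr,\rho)$ and $\Theta=(Z,\zeta)$ satisfy
\begin{equation}\label{UT}
U'=J(Q_V-\lambda)U,\qquad\Theta'=J(Q_W-\lambda)\Theta+JvU,\qquad\det U=-D.
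\end{equation}
For $\lambda$ outside the spectrum and $x\in(0,1]$, define
\[
A(x,\lambda)=\Theta U^{-1}
=\frac{\zeta\,(\sr^\perp)^\top-Z\,(\rho^\perp)^\top}{D(\lambda)}.
\]

\emph{The matrix $A$ does not depend on $\lambda$.} At $\lambda=\lambda_n$ we
have $\sr=\kappa_n\rho$. So $Z$ and $\kappa_n\zeta$ solve the same inhomogeneous
equation. Both vanish at $x=1$, hence $Z=\kappa_n\zeta$, and the numerator of
$A$ is zero. Since the zeros of $D$ are simple, $A(x,\cdot)$ is entire. By
\eqref{four} and \eqref{lower}, it is bounded on the circles $\Gamma_N$,
uniformly for large $N$. By the maximum principle and Liouville's theorem, it
is constant.

\emph{The matrix $A$ vanishes.} By \eqref{UT}, $A$ is locally absolutely
continuous on $(0,1]$, and
\begin{equation}\label{A}
A'=\lambda(AJ-JA)+JQ_WA-AJQ_V+Jv.
\end{equation}
Comparing two values of $\lambda$, we get $AJ=JA$. The left-hand side of
\eqref{A} therefore commutes with $J$, whereas by \eqref{anti} the right-hand
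side anticommutes with $J$. So both sides are zero, and $A$ is a constant
matrix. At $x=1$, the relation $AU=\Theta$ gives $Au^\perp=\zeta(1)=0$, and then
$Au=JAu^\perp=0$. Thus $A=0$, and \eqref{A} reduces to $Jv=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d_V\Lambda(v)=0$, then \eqref{lin} gives $Z_{V,V}[v](1,\lambda_n)=0$ for all
$n$. So $v=0$ by Lemma~\ref{key}.

By Theorem~\ref{analytic}, $d_V\Lambda$ is bounded. Its adjoint is then bounded
too, so $\sum\xi_n\varphi_n$ and $\sum\eta_n(1+\tk_n)\psi_n$ converge in $\HH$ for
all $\xi,\eta\in\ell^2$. The numbers $1+\tk_n$ are nonzero and tend to $1$.
Hence the series in \eqref{inverse} converge in $\HH$. By
Propositions~\ref{grad} and~\ref{ortho}, $d_V\Lambda$ sends their sum to
$(\xi,\eta)$. So $d_V\Lambda$ is onto and \eqref{inverse} holds. The last
assertion is the analytic inverse function theorem.
\end{proof}

For $V_0\in\HH$, let $\Iso(V_0)$ be the set of all $V\in\HH$ having the same
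eigenvalues as $V_0$.

\begin{thm}
$\Iso(V_0)$ is a real-analytic submanifold of $\HH$. Its tangent and normal
spaces at a point $V$ are, respectively,
\[
\Bigl\{\sum_{n\in\Z}\eta_nY_{a,n}:\eta\in\ell^2(\Z)\Bigr\}
\qquad\text{and}\qquad
\Bigl\{\sum_{n\in\Z}\eta_nY_{a,n}^\perp:\eta\in\ell^2(\Z)\Bigr\}.
\]
\end{thm}

\begin{proof}
In the local chart $\Lambda$, the set $\Iso(V_0)$ is given by
$\xi=\lambda^a(V_0)$. So it is a submanifold, and \eqref{inverse} gives its
tangent space $\ker d_V\lambda^a$. Since $d_V\lambda^a$ is onto, the orthogonal
complement of its kernel is the range of its adjoint, that is,
$\{\sum\xi_n\varphi_n:\xi\in\ell^2\}$. Finally,
$Y_{a,n}^\perp=-\varphi_n/(1+\tk_n)$.
\end{proof}

\subsection{A Borg--Levinson theorem on $L^2_\R(0,1)\times L^2_\R(0,1)$}

\begin{thm}\label{borg}
$\Lambda=\lambda^a\times\kappa^a$ is one-to-one on $\HH$. It is therefore a
real-analytic diffeomorphism from $\HH$ onto an open subset of
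$\ell^2(\Z)\times\ell^2(\Z)$.
\end{thm}

\begin{proof}
If $\Lambda(V)=\Lambda(W)$, then \eqref{duh} and \eqref{data} give, for all $n$,
\[
Z_{V,W}[W-V](1,\lambda_n)=\sr(1,\lambda_n,W)-\sr(1,\lambda_n,V)=0.
\]
Hence $W=V$ by Lemma~\ref{key}. The second assertion follows from
Theorem~\ref{main}.
\end{proof}

%=====================================================================
\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix}

We collect here what is needed for $V=0$. The Riccati--Bessel functions
$j_{-1}=\cos$, $j_0=\sin$, $j_1,\dots$ satisfy
\cite[\S10.51 and \S10.53]{DLMF}
\[
j_k(s)=\frac{2k-1}{s}\,j_{k-1}(s)-j_{k-2}(s),\qquad
j_k(s)=s^{k+1}\sum_{m\ge0}\frac{(-s^2/2)^m}{m!\,(2k+2m+1)!!},
\]
where $(-1)!!=1$. We set
$R(x,\lambda)=\lambda^{-a}\bigl(j_{a-1}(\lambda x),-j_a(\lambda x)\bigr)$. By the
power series, $R$ is entire in $\lambda$, $x^{-a}R\to e_1/(2a-1)!!$ as $x\to0$,
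and $|R|\le Cx^a$ for $|\lambda|x\le1$.

The matrices
\[
M_k(s)=\begin{bmatrix}k/s&1\\-1&-k/s\end{bmatrix},\qquad
N_k(s)=\begin{bmatrix}0&-1\\1&(2k-1)/s\end{bmatrix}
\]
satisfy $N_k'+N_kM_{k-1}=M_kN_k$. So $\Phi(s)=N_a(s)\cdots N_1(s)e^{-sJ}$ solves
$\Phi'=M_a\Phi$, which means that $\Phi(\lambda x)$ solves \eqref{eq} with
$V=0$. By the recurrence, the first column of $\Phi$ is $(j_{a-1},-j_a)$.
Writing $P=N_a\cdots N_1J^{-a}$, we obtain for $\lambda\ne0$
\begin{equation}\label{free}
R(x,\lambda)=\lambda^{-a}P(\lambda x)E(\lambda x),\qquad
T_0(x,t)=P(\lambda x)\,e^{-\lambda(x-t)J}\,P(\lambda t)^{-1}.
\end{equation}
The matrix $P$ is a polynomial in $1/s$ with constant term $I$ and determinant
$1$, so
\begin{equation}\label{Pi}
P(s)^{\pm1}=I+O(1/|s|),\qquad |s|\ge1.
\end{equation}

It remains to check \eqref{bounds} for $V=0$. Since $|e^{sJ}|=e^{|\im s|}$,
formulas \eqref{free} and \eqref{Pi} give the bound on $R$ for $|\lambda|x\ge1$,
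and the bound on $T_0$ for $|\lambda|t\ge1$. For $|\lambda|x\le1$ the bound on
$R$ was noted above, and Gronwall's lemma gives
\[
|T_0(x,t)|\le\exp\int_t^x\Bigl(|\lambda|+\frac as\Bigr)ds
\le e\,\Bigl(\frac xt\Bigr)^a.
\]
Finally, if $t<|\lambda|^{-1}<x$, write
$T_0(x,t)=T_0(x,|\lambda|^{-1})\,T_0(|\lambda|^{-1},t)$ and use the two previous
cases.

%=====================================================================
\end{document}
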